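\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lema}{Lemma}[section]
\newtheorem{theo}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{coro}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}

\title[Finiteness of non-composition centers]{The composition conjecture for the Abel equation holds up to finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polynomial Abel equation $y'=p(x)y^2+q(x)y^3$ is the standard model for the Poincar\'e Center-Focus Problem. The composition conjecture, which says that all its centers come from a common right factor of the primitives of $p$ and $q$, is known to be false.

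We prove that for every fixed $q\ne0$ it fails only at isolated points: in each degree, all but finitely many of the polynomials $p$ which give a center satisfy the composition condition. Briskin, Roytvarf and Yomdin had obtained this under restrictions on the degrees. The proof lifts the moment equations to exact relations among the residues of a Schlesinger system with values in formal vector fields.
\end{abstract}

\maketitle

\section{Introduction}

Briskin, Fran\c{c}oise and Yomdin~\cite{BFY,BFY2} proposed the following problem. Given distinct points $a,b\in\C$, find the polynomials $p,q$ for which the Abel equation
\begin{equation}\label{eq:abel}
y'=p(x)y^2+q(x)y^3
\end{equation}
has a center on $[a,b]$, that is, $y(a)=y(b)$ for every solution close to $y=0$. It is a model for the Poincar\'e Center-Focus Problem, which for an important class of planar systems reduces to \eqref{eq:abel} with trigonometric coefficients~\cite{Che}.

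Let $P$ and $Q$ be the primitives of $p$ and $q$ which vanish at $a$. Alwash and Lloyd~\cite{AL} observed that there is a center whenever the \emph{composition condition} holds:
\begin{equation}\tag{$C$}\label{C}
P=\tilde P\circ W,\quad Q=\tilde Q\circ W,\quad W(a)=W(b),\qquad \tilde P,\tilde Q,W\in\C[x].
\end{equation}
The composition conjecture asserted the converse. Gin\'e, Grau and Santallusia~\cite{GGS} disproved it, and Gavrilov~\cite{G} placed their example in a class of Darboux integrable centers. The question which remains is how large the set of exceptions can be.

The main tool for this question has been the moment problem
\begin{equation}\label{eq:moment}
\int_a^b P^k\,dQ=0,\qquad k=0,1,2,\ldots,
\end{equation}
which expresses the center condition to first order in $Q$. Christopher~\cite{C} showed that \eqref{eq:moment} implies \eqref{C} when $p(a)p(b)\neq0$. In general it does not~\cite{P02}: by the work of Pakovich and Muzychuk~\cite{PM,P13}, a solution $Q$ may be a sum of two or three compositions with different inner factors. The trigonometric version of \eqref{eq:moment} was studied through monodromy groups by \'Alvarez, Bravo and Christopher~\cite{ABC}.

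Briskin, Roytvarf and Yomdin~\cite{BRY} proved that the moment equations are the center conditions ``at infinity''. They deduced that \eqref{C} accounts for all centers up to a finite number, under assumptions on the common divisors of the degrees of $P$ and $Q$. Briskin, Pakovich and Yomdin~\cite{BPY} extended this analysis and bounded the dimension of the components not explained by \eqref{C}. The obstacle to a general result is the existence of sums of compositions. Pakovich~\cite{P17} overcame it for real parametric centers, where $q$ is replaced by $\epsilon q$ and there is a center for all $\epsilon$. In that situation both \eqref{eq:moment} and the system with $P$ and $Q$ exchanged are available. For a general curve of centers the second system is lost, and terms of every order in the parameter can compensate each other.

Our approach treats all orders at once, as was done for zero-dimensional cycles in~\cite{ABCM}. Consider a family of centers along which $P\to P_0$ and $Q\to0$. To each root $x_i$ of $P_0(x)=h$ we attach a formal vector field $\Theta_i$, which is a residue of the whole equation after it has been put in logarithmic form (Section~\ref{s:log}). The $\Theta_i$ satisfy exactly the linear relations of the moment problem, with no higher order corrections. Moreover, each linear relation among them forces a quadratic one (Section~\ref{s:rel}). The quadratic relations exclude the sums of compositions (Section~\ref{s:main}).

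Let $\mathcal P_d$ be the space of complex polynomials of degree at most $d$ vanishing at $a$. A polynomial $W$ is a \emph{right factor} of $Q$ if $Q\in\C[W]$. Our main result removes all restrictions on the degrees.

\begin{theo}\label{theo:finite}
Let $Q\neq0$ be a complex polynomial with $Q(a)=0$, and let $d\ge1$. Only finitely many $P\in\mathcal P_d$ give a center of \eqref{eq:abel} on $[a,b]$ without satisfying \eqref{C}.

Thus the center set in $\mathcal P_d$ is the union of a finite set and of the linear spaces $\mathcal P_d\cap\C[W]$, where $W$ runs over the right factors of $Q$ with $W(a)=W(b)$.
\end{theo}

By~\cite{GGS}, the finite set can be non-empty. We deduce Theorem~\ref{theo:finite} from a statement in which $Q$ also varies. Call a pair $(P,Q)$ \emph{reduced} if $P$ and $Q$ have no common right factor of degree greater than one, and fix a norm on $\mathcal P_d$.

\begin{theo}\label{theo:bound}
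For every $a\ne b$ and $d$ there exists $\kappa>0$ such that every reduced pair $P,Q\in\mathcal P_d$ with a center on $[a,b]$ satisfies $\|Q\|\geq\kappa\|P\|^2$.
\end{theo}

We do not prove the corresponding statements for trigonometric coefficients, nor with $P$ fixed in place of $Q$; see Section~\ref{s:open}.

\section{Preliminaries: center conditions, monodromy and moments}\label{s:prel}

The variable $v=1/y+P(x)$ turns \eqref{eq:abel} into
\begin{equation}\label{eq:v}
\frac{dv}{dx}=-\frac{q(x)}{v-P(x)}.
\end{equation}
This equation has a unique first integral of the form
\[
H(x,v)=v+\sum_{k\ge1}H_k(x)v^{-k},\qquad H_k(a)=0.
\]
The $H_k$ are polynomials in $x$ and in the coefficients of $P$ and $Q$, and $H_1=Q$. There is a center on $[a,b]$ if and only if
\begin{equation}\label{eq:center}
P(b)=0,\qquad H(b,v)=v.
\end{equation}
We take \eqref{eq:center} as the definition of a center when the coefficients lie in an arbitrary $\C$-algebra. It is invariant under $(P,Q)\mapsto(\lambda P,\lambda^2Q)$, $\lambda\in\C^*$. If $P=\tilde P\circ W$ and $Q=\tilde Q\circ W$, then $(P,Q)$ has a center on $[a,b]$ if and only if $(\tilde P,\tilde Q)$ has one on $[W(a),W(b)]$.

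We shall use two standard facts on polynomials over a field $K$ of characteristic zero (see~\cite[Chapter~1]{S}). If $P,Q$ are not both constant, then $K(P,Q)=K(W)$ for a common right factor $W$. A non-constant polynomial has at most one right factor of each degree, up to affine changes.

Let $P_0\in\C[x]$ have degree $n\geq2$, and let $x_1,\ldots,x_n$ be the roots of $P_0(x)=h$. Put $L=\C(x_1,\ldots,x_n)$, with the derivation $\partial=d/dh$. The monodromy group of $P_0$ is $G=\operatorname{Gal}(L/\C(h))$. It permutes the $x_i$ transitively, and its imprimitivity systems are the partitions into fibers of the right factors of $P_0$. We identify a place of $L$ with its normalized valuation $\nu$.

Let $\nu$ lie over a finite value $h=c$. Each $x_i$ specializes at $\nu$ to a point $z\in P_0^{-1}(c)$. The indices which specialize to $z$ form the \emph{cluster} at $z$. The clusters are the cycles of a generator $\sigma_\nu$ of the inertia group. If the cluster at $z$ has $e$ elements and $i\neq j$ belong to it, then
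\begin{equation}\label{eq:val}
\nu(x_i-z)=\nu(x_i-x_j)=\nu(h-c)/e.
\end{equation}
For $i,j$ in different clusters, $\nu(x_i-x_j)=0$.

A family $\theta=(\theta_1,\ldots,\theta_n)$ in a representation of $G$ is \emph{equivariant} if $\sigma\theta_i=\theta_{\sigma(i)}$ for all $\sigma\in G$. Given $\nu$, we write $\bar\theta_i$ or $\bar\theta(z)$ for the mean of $\theta$ over the cluster at $z$ containing $i$. It is the mean of $\theta_i$ under the group generated by $\sigma_\nu$. We say that $\theta$ \emph{glues} two distinct points $z,z'$ if
\[
P_0(z)=P_0(z')\quad\text{and}\quad\bar\theta(z)=\bar\theta(z').
\]
Since $G$ is transitive on the places over $P_0(z)$, this does not depend on the choice of $\nu$. By \eqref{eq:val}, if $P_0(z)=P_0(z')$, then $\theta$ glues $z$ and $z'$ if and only if
\begin{equation}\label{eq:glue}
\sum_{i}\nu\Big(\frac{z'-x_i}{z-x_i}\Big)\theta_i=0\quad\text{for every place }\nu.
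\end{equation}
This is the endpoint condition of the moment problem (compare~\cite{C,PRY}). We need the following implication.

\begin{lema}\label{le:moment}
Let $S\in\C[x]$. If the family $(S(x_i))$ glues $z$ and $z'$, then $\int_z^{z'}P_0^k\,dS=0$ for all $k\geq0$.
\end{lema}

\begin{proof}
Put $r_i=\partial (S(x_i))$ and $\varphi_i=(z'-x_i)/(z-x_i)$. For large $h$, partial fractions give
\[
I(h):=\int_z^{z'}\frac{dS}{h-P_0}=\Pi(h)-\sum_i r_i\log\varphi_i,
\]
where $\Pi$ is a polynomial and $\log\varphi_i\to0$ as $h\to\infty$. Differentiating \eqref{eq:glue}, we get $\sum_i\nu(\varphi_i)r_i=0$ for every $\nu$. Hence $(r_i)$ is an $L$-linear combination of integer vectors $(k_i)$ such that $\prod\varphi_i^{k_i}$ has no zeros or poles. Such a product is constant, so $\sum k_i\log\varphi_i=0$. Therefore $I=\Pi$. Since $I(\infty)=0$, we conclude that $I=0$, and the moments are the coefficients of $I$ at infinity.
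\end{proof}

The next theorem is the explicit solution of the polynomial moment problem. It is due to Pakovich~\cite{P13} and rests on~\cite{PM}. We quote it in the form given in~\cite[Theorem~2.1]{P17}. As usual, $T_m(\cos\alpha)=\cos m\alpha$.

\begin{theo}\label{theo:pak}
Let $P_0,S\in\C[x]$ be non-constant and $z\neq z'$. Suppose that $\int_z^{z'}P_0^k\,dS=0$ for all $k\ge0$. Then $S=\sum_{j=1}^rS_j\circ W_j$, where the $S_j$ are polynomials and the $W_j$ are right factors of $P_0$ with $W_j(z)=W_j(z')$. Moreover, either $r=1$, or one of the following holds for some polynomials $U,V,R$.
\begin{enumerate}
\item $r=2$, $P_0=U\circ x^{sm}R^m(x^m)\circ V$, $W_1=V^m$ and $W_2=V^sR(V^m)$, where $m>1$, $s>0$ and $\gcd(s,m)=1$.
\item $r=2$, $P_0=U\circ T_{m_1m_2}\circ V$ and $W_j=T_{m_j}\circ V$, where $m_1,m_2>1$ are coprime.
\item $r=3$, $P_0=U\circ x^2R^2(x^2)\circ T_{m_1m_2}\circ V$, $W_j=T_{2m_j}\circ V$ for $j=1,2$, and $W_3=xR(x^2)\circ T_{m_1m_2}\circ V$, where $m_1,m_2>1$ are odd and coprime.
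\end{enumerate}
\end{theo}

If $z=\cos\alpha$ with $\alpha/\pi$ rational, we call the denominator of $\alpha/\pi$ in lowest terms the \emph{order} of $z$. It depends only on $z$, and $z$ and $-z$ have the same order.

\begin{lema}\label{le:cheb}
Let $m_1,m_2$ be coprime, $z\neq z'$, and $T_{m_j}(z)=T_{m_j}(z')$ for $j=1,2$. Then the order of $z$ is defined and has at least two distinct prime factors.
\end{lema}

\begin{proof}
Write $z=\cos\alpha$, $z'=\cos\beta$. Then $m_j\alpha\equiv\pm m_j\beta$ modulo $2\pi$. The two signs differ, since $z\ne z'$. Changing the sign of $\beta$ if necessary, we have $\alpha-\beta=2\pi k_1/m_1$ and $\alpha+\beta=2\pi k_2/m_2$, with $m_j\nmid k_j$. So $\alpha/\pi=k_1/m_1+k_2/m_2$ is a sum of two fractions whose denominators are coprime and greater than one.
\end{proof}

\section{Logarithmic form of the Abel equation}\label{s:log}

From here until the proof of Theorem~\ref{theo:inf} we assume that
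\begin{equation}\tag{$H$}\label{H}
\begin{gathered}
P,Q\in\C[[\eps]][x]\text{ vanish at $a$ and have a center on }[a,b],\\
P\equiv P_0\neq0,\qquad Q\equiv0\pmod\eps.
\end{gathered}
\end{equation}
Then $P_0(a)=P_0(b)=0$, so $n=\deg P_0\geq2$, and we use the notation of Section~\ref{s:prel}. The degree of $P$ may be larger than $n$.

Let $\mathcal R=L[x,(h-P_0(x))^{-1}]$. We extend $\partial$ and the action of $G$ to $\mathcal R$ by $\partial x=0$ and $\sigma x=x$. By partial fractions,
\begin{equation}\label{eq:split}
\mathcal R=\partial_x\mathcal R\oplus\bigoplus_{i=1}^n\frac{L}{x-x_i}.
\end{equation}
For a $\C$-algebra $\mathcal A$, let $\g(\mathcal A)$ be the Lie algebra of the vector fields $f\partial_\delta$ with $f\in\eps\mathcal A[[\delta,\eps]]$. The group $\exp\g(\mathcal A)$ acts on $\mathcal A[[\delta,\eps]]$ by the substitutions $\delta\mapsto\delta+O(\eps)$.

We put $v=h+\delta$. Expanding \eqref{eq:v} in $\delta$ and $\eps$ gives the operator
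\[
X=\partial_x-\frac{q(x)}{h+\delta-P(x)}\,\partial_\delta\ \in\ \partial_x+\g(\mathcal R).
\]
It commutes with $T=\partial-\partial_\delta$, because it depends on $h$ and $\delta$ only through $v$.

\begin{prop}\label{prop:log}
There is a unique $g\in\exp\g(\mathcal R)$, equal to the identity at $x=a$, such that
\[
gXg^{-1}=\partial_x+A,\qquad A=\sum_{i=1}^n\frac{\Theta_i}{x-x_i},\qquad\Theta_i\in\g(L).
\]
The family $\Theta=(\Theta_i)$ is equivariant.
\end{prop}

\begin{proof}
Suppose that this form has been reached modulo $\eps^k$, and let $f\partial_\delta$ be the coefficient of $\eps^k$. By \eqref{eq:split} we can write $f=\partial_x\xi+\sum\theta_i/(x-x_i)$, with $\theta_i\in L[[\delta]]$, $\xi\in\mathcal R[[\delta]]$ and $\xi|_{x=a}=0$. Conjugation by $\exp(\eps^k\xi\partial_\delta)$ removes the term $\partial_x\xi$. This proves existence.

If two solutions $g$ differ by $\exp(\eps^k\xi\partial_\delta+\cdots)$, then $\partial_x\xi=0$ because the sum \eqref{eq:split} is direct. Hence $\xi=0$, which proves uniqueness. Equivariance follows from uniqueness, since $X$ is $G$-invariant.
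\end{proof}

We call the $\Theta_i$ the \emph{residues}. The commutation of $X$ and $T$ gives them the equations of Schlesinger~\cite{Sch}.

\begin{prop}\label{prop:sch}
We have $gTg^{-1}=T+B$, where
\begin{equation}\label{eq:B}
B=\sum_i\partial\log\Big(\frac{x-x_i}{a-x_i}\Big)\,\Theta_i.
\end{equation}
Moreover,
\begin{equation}\label{eq:sch}
[T,\Theta_i]=\sum_{j\neq i}\partial\log\Big(\frac{x_i-x_j}{a-x_j}\Big)\,[\Theta_i,\Theta_j].
\end{equation}
\end{prop}

\begin{proof}
Write $gTg^{-1}=T+B+B'$, with $B$ given by \eqref{eq:B}. Then $B'\in\g(\mathcal R)$ vanishes at $x=a$. In the expression $\partial_xB-[T,A]+[A,B]$ the double poles $\Theta_i\,\partial x_i/(x-x_i)^2$ cancel, and every term vanishes at $x=\infty$. So it equals $\sum\rho_i/(x-x_i)$. Computing the residue at $x_i$, we find that $\rho_i$ is the right-hand side of \eqref{eq:sch} minus the left-hand side.

The relation $[\partial_x+A,\,T+B+B']=0$ now reads
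\[
\partial_xB'+[A,B']=-\sum_i\frac{\rho_i}{x-x_i}.
\]
If $B'\ne0$, then \eqref{eq:split} shows that its lowest coefficient in $\eps$ is independent of $x$. That coefficient is then zero, a contradiction. Hence $B'=0$ and $\rho_i=0$.
\end{proof}

Fix a place of $L$ over $h=\infty$. It embeds $L$ in $\C((t))$, where $t^n=1/h$, and $\mathcal R$ in $\C[x]((t))$. Note that $1/(x-x_i)\in t\,\C[x][[t]]$. We regard $H(x,h+\delta)$ as an element of $\C[x]((t))[[\delta,\eps]]$ and put $\tilde H=g(H)$. Then $(\partial_x+A)\tilde H=0$, and $\tilde H=v$ at $x=a$. Integrating,
\begin{equation}\label{eq:iter}
\tilde H=v+\sum_{k\ge1}\ \sum_{i_1,\ldots,i_k}I_{i_1\ldots i_k}(x)\,\Theta_{i_1}\cdots\Theta_{i_k}v,
\end{equation}
where the iterated integrals $I_{i_1\ldots i_k}$ belong to $t\,\C[x][[t]]$.

\section{Relations among the residues}\label{s:rel}

Let $\Omega\subset L$ be the $\C$-span of the logarithmic derivatives $\partial\log f$, $f\in L^*$. No non-zero element of $\Omega$ is the derivative of an element of $L$. To see this, write the element as $\sum c_j\partial\log f_j$ with the $c_j$ linearly independent over $\mathbb Q$. If it is a derivative, its residues vanish. Then the $f_j$ have no zeros or poles and are constant.

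The following lemma is a version of Chen's theorem on the linear independence of iterated integrals~\cite{Chen}.

\begin{lema}\label{le:const}
Let $E$ be a finite-dimensional complex vector space. Let $N_1,\ldots,N_r$ be endomorphisms of $E$ which are strictly triangular in a common basis, and let $\omega_1,\ldots,\omega_r\in\Omega$ be linearly independent over $\C$. Define $\nabla=\partial\otimes1+\sum_\alpha\omega_\alpha\otimes N_\alpha$ on $L\otimes E$.

Then every $\nabla$-stable $L$-subspace $F$ has the form $L\otimes E'$, where $E'\subset E$ is stable under all the $N_\alpha$.
\end{lema}

\begin{proof}
We use induction on $\dim E$, and may assume $F\neq0$. Choose a basis $(b_k)$ such that each $N_\alpha b_k$ is a combination of later basis vectors. Take a non-zero $f=\sum f_kb_k\in F$ whose first non-zero coordinate comes as late as possible, and scale it so that this coordinate is $1$. The element $\nabla f\in F$ would start later still, so $\nabla f=0$.

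If $f_1,\ldots,f_{k-1}$ are constant, this equation gives $\partial f_k\in\Omega$, so $f_k$ is constant as well. Hence $f\in E$. Then $\sum\omega_\alpha N_\alpha f=0$, so $N_\alpha f=0$ for all $\alpha$. We finish by applying the inductive hypothesis to $F/Lf\subset L\otimes(E/\C f)$.
\end{proof}

\begin{prop}\label{prop:rel}
The residues have the following properties.
\begin{enumerate}
\item[(a)] Suppose that $\sum\lambda_i\Theta_i=0$ with $\lambda_i\in L[[\eps]]$. Then $\sum\ell(\lambda_i)\Theta_i=0$ for every $\C$-linear map $\ell\colon L\to\C$, applied to each coefficient in $\eps$.
\item[(b)] Suppose that $\sum\lambda_i\Theta_i=0$ with $\lambda_i\in\C$. Then $\sum\lambda_i[\bar\Theta_i,\Theta_i]=0$ at every place over a finite value of $h$.
\item[(c)] The family $\Theta$ glues $a$ and $b$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g_b$ be the value of $g$ at $x=b$, and put $\psi=g_b(v)$ and $\varphi_i=(b-x_i)/(a-x_i)$. We have $Tv=0$, so \eqref{eq:B} gives
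\begin{equation}\label{eq:psi}
T\psi=-\sum_i(\partial\log\varphi_i)\,\Theta_i\psi.
\end{equation}

Fix $N\ge 1$. Let $\mathcal F$ be the free associative $\C[\eps]$-algebra on letters $e_1,\ldots,e_n$, taken modulo $\eps^N$ and modulo the words of length at least $N$. Put $E=\mathcal F\oplus\mathcal F$. Since each $\Theta_i$ is divisible by $\eps$, there is an $L$-linear map
\[
\ev\colon L\otimes E\to L[[\delta,\eps]]/(\eps^N),\qquad (f_1,f_2)\mapsto f_1(\Theta)v+f_2(\Theta)\psi.
\]
By \eqref{eq:sch}, \eqref{eq:psi} and the Leibniz rule, $T\circ\ev=\ev\circ\nabla$, where
\[
\nabla=\partial\otimes1+\sum_\alpha\omega_\alpha\otimes N_\alpha .
\]
Here $(\omega_\alpha)$ is a basis of the span of the logarithmic derivatives which occur in \eqref{eq:sch} and \eqref{eq:psi}. Each $N_\alpha$ increases the length of words by one, so the $N_\alpha$ are strictly triangular in a common basis. The kernel of $\ev$ is $\nabla$-stable. By Lemma~\ref{le:const} it equals $L\otimes E'$, with $E'$ stable under the $N_\alpha$.

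We prove each identity modulo $\eps^N$, which is enough because $N$ is arbitrary. Note also that an element of $\g(L)$ is determined by its value on $v$.

(a) The element $(\sum\lambda_ie_i,0)$ lies in $L\otimes E'$. Its image under $\ell\otimes1$ therefore lies in $E'$.

(b) The space $E'$ is stable under $\sum_\alpha\operatorname{Res}_\nu(\omega_\alpha\,dh)N_\alpha$. By \eqref{eq:sch}, this operator sends $(e_i,0)$ to $\big(\sum_{j\ne i}(\nu(x_i-x_j)-\nu(a-x_j))[e_i,e_j],0\big)$. Applying it to $(\sum\lambda_ie_i,0)\in E'$ gives
\[
\sum_i\lambda_i\sum_{j\neq i}\nu(x_i-x_j)[\Theta_i,\Theta_j]=\Big[\sum_i\lambda_i\Theta_i,\ \sum_j\nu(a-x_j)\Theta_j\Big]=0.
\]
By \eqref{eq:val}, the inner sum on the left equals $\nu(h-c)[\Theta_i,\bar\Theta_i]$, where $c$ is the value of $h$ at $\nu$.

(c) The center condition $H(b,v)=v$ says that $\tilde H=\psi$ at $x=b$. By \eqref{eq:iter}, the element
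\[
\Big(1+\sum I_{i_1\ldots i_k}(b)\,e_{i_1}\cdots e_{i_k},\ -1\Big)\in\C((t))\otimes E
\]
is killed by the extension of $\ev$ to $\C((t))$. The kernel of this extension is $\C((t))\otimes E'$, since it is defined by the same linear equations over $L$. Taking the constant term in $t$ gives $(1,-1)\in E'$. Hence $\psi=v$.

Now \eqref{eq:psi} becomes $\sum(\partial\log\varphi_i)\Theta_i=0$. Apply (a) with $\ell(f)=\operatorname{Res}_\nu(f\,dh)$. We obtain $\sum\nu(\varphi_i)\Theta_i=0$ for every $\nu$, which is \eqref{eq:glue}.
\end{proof}

To transfer results on the moment problem to the residues, we represent them by a single polynomial.

\begin{lema}\label{le:S}
There exists $S\in\C[x]$ such that the families $(S(x_i))$ and $(\Theta_i)$ satisfy the same $\C$-linear relations. In particular, they glue the same pairs of points.
\end{lema}

\begin{proof}
By equivariance, the coefficient of a given monomial in $\delta,\eps$ in $\Theta_i$ is $f(x_i)$, for some $f\in\C(x)$ independent of $i$. Finitely many of these functions, say $f_1,\ldots,f_r$, determine the linear relations. Multiplying them by a non-zero polynomial in $P_0$, we may assume that they are polynomials.

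Put $S=\sum_kP_0^{Mk}f_k$. The non-zero elements of the $\C$-span of all the $f_k(x_i)$ have bounded orders in $t$. So, for large $M$, a relation $\sum_kh^{Mk}\sum_i\lambda_if_k(x_i)=0$ forces each inner sum to vanish.
\end{proof}

\section{Main results}\label{s:main}

Let $S$ be as in Lemma~\ref{le:S}. The next lemma is where the non-linearity of the Abel equation acts on a sum of two compositions.

\begin{lema}\label{le:rect}
Suppose that the residues are pairwise distinct. Let $Z=U_1\circ W_1=U_2\circ W_2$ be a right factor of $P_0$, where $\deg W_1$ and $\deg W_2$ are coprime and have product $\deg Z$. Suppose that $S\in\C[W_1]+\C[W_2]$.

If $w$ is a critical point of $U_2$, then $\Theta$ glues any two distinct points $z,z'\in W_2^{-1}(w)$.
\end{lema}

\begin{proof}
Fix a place $\nu$ over $P_0(z)$. Choose a root $x_i$ which specializes to $z$, and put $\beta=W_2(x_i)$. Among the roots of $W_2(x)=\beta$ there is one, $x_j$, which specializes to $z'$. Since $w$ is a critical point of $U_2$, there exists $\beta'\neq\beta$ which also specializes to $w$ and satisfies $U_2(\beta')=U_2(\beta)$. Writing $P_0=P_2\circ W_2$, we see that $\beta$ and $\beta'$ lie in one cluster of $P_2$. So they belong to the same orbit of $\sigma_\nu$.

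Coprimality gives $\C(W_1,W_2)=\C(x)$. Hence $(W_1,W_2)$ is injective on the roots of $Z(x)=U_2(\beta)$. By counting, it maps them onto the product of the corresponding fibers of $U_1$ and $U_2$. Thus there are indices $i',j'$ with
\[
W_1(x_{i'})=W_1(x_i),\quad W_1(x_{j'})=W_1(x_j),\quad W_2(x_{i'})=W_2(x_{j'})=\beta'.
\]
Write $S=S_1\circ W_1+S_2\circ W_2$. Then
\[
S(x_i)-S(x_{i'})=S(x_j)-S(x_{j'})=S_2(\beta)-S_2(\beta'),
\]
and this element has mean zero under $\sigma_\nu$. By Lemma~\ref{le:S}, these linear relations pass to the residues:
\[
\eta:=\Theta_i-\Theta_{i'}=\Theta_j-\Theta_{j'},\qquad\bar\Theta_i=\bar\Theta_{i'},\qquad\bar\Theta_j=\bar\Theta_{j'}.
\]
Put $\xi=\bar\Theta_i-\bar\Theta_j$. Proposition~\ref{prop:rel}(b), applied to the relation $\Theta_i-\Theta_{i'}-\Theta_j+\Theta_{j'}=0$, gives $[\xi,\eta]=0$.

Assume that $\xi\neq0$. Commuting vector fields in one variable are proportional, so $\mu\eta=\lambda\xi$ for some $\lambda,\mu\in L[[\eps]]$ with $\mu\neq0$. By Proposition~\ref{prop:rel}(a) we may take $\lambda,\mu\in\C[[\eps]]$, still with $\mu\ne0$. Now $\xi$ is invariant under $\sigma_\nu$, while $\eta$ has mean zero. Taking means gives $\lambda\xi=0$, and so $\eta=0$. This is impossible because $i\neq i'$. Therefore $\xi=0$, that is, $\bar\Theta(z)=\bar\Theta(z')$.
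\end{proof}

\begin{prop}\label{prop:equal}
At least two of the residues are equal.
\end{prop}

\begin{proof}
Suppose that they are pairwise distinct. Then so are the $S(x_i)$. Thus $S$ is non-constant and has no right factor of degree greater than one in common with $P_0$.

If $\Theta$ glues $z$ and $z'$, then Theorem~\ref{theo:pak} applies to $(P_0,S,z,z')$, by Lemmas~\ref{le:S} and~\ref{le:moment}. The case $r=1$ is excluded, and in the other cases $\deg V=1$. We say that the pair $z,z'$ has type (1), (2) or (3) accordingly. In each type the polynomial $P_0\circ V^{-1}$ has no term of degree $n-1$. So $V$ vanishes at the barycenter $z_0$ of the roots of $P_0$.

\emph{Step 1: $z_0$ is not glued to any point.} Suppose that it is glued to $z'\ne z_0$, so that $V(z')\neq0$.
\begin{itemize}
\item In type (1), the equality $W_1(z')=W_1(z_0)$ gives $V(z')=0$.
\item Type (2) contradicts Lemma~\ref{le:cheb}, because $V(z_0)=0$ has order $2$.
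\item In type (3), we have $T_{2m_j}=T_{m_j}\circ T_2$, and $T_2(0)=-1$ has order $1$. By Lemma~\ref{le:cheb}, $T_2(V(z'))=-1$, so again $V(z')=0$.
\end{itemize}

\emph{Step 2: no glued pair has type (1) or (3).} In type (1) we have $V(z')=\zeta V(z)$ with $\zeta^m=1$, $\zeta\neq1$ and $V(z)\neq0$. Since $\zeta^s\neq1$, the equality $W_2(z)=W_2(z')$ forces $W_2(z)=0$. Thus $W_2$ vanishes at $z_0$ and at $z\ne z_0$. Lemma~\ref{le:rect}, with $Z=W_2^m$, $U_2=x^m$ and $w=0$, shows that these two points are glued. This contradicts Step~1.

In type (3) we have $S\in\C[V^2]+\C[W_3]$, and $W_3$ is an odd polynomial in $V$. It vanishes at all the zeros of $T_{m_1m_2}\circ V$, which include $z_0$ and other points. We apply Lemma~\ref{le:rect} to the factors $V^2$ and $W_3$, with $Z=W_3^2$, $U_2=x^2$ and $w=0$, and reach the same contradiction.

\emph{Step 3: no glued pair has type (2).} Suppose that some pair does, and let $l$ be a prime divisor of $m_1$. Define $z_1$ by $V(z_1)=\cos(\pi/l)$, and put $w=W_2(z_1)=\cos(m_2\pi/l)$. Since $l\mid m_1$ and $l\nmid m_2$, the point $w$ is a critical point of $T_{m_1}$, and $w\neq\pm1$. Hence $W_2^{-1}(w)$ consists of $m_2\geq2$ distinct points. By Lemma~\ref{le:rect}, with $U_2=T_{m_1}$, the point $z_1$ is glued to another point $z_2$.

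By Step~2 the pair $z_1,z_2$ has type (2), with some polynomial $V_1$ of degree one in place of $V$. For $M\geq3$, the roots of $T_M(x)=\text{const}$ have mean $0$ and mean square $1/2$. So the same is true of the $V(x_i)$ and of the $V_1(x_i)$, which implies $V_1=\pm V$. Then $V_1(z_1)$ has prime order $l$, contrary to Lemma~\ref{le:cheb}.

Steps~2 and~3 show that $\Theta$ glues no pair of points. This contradicts Proposition~\ref{prop:rel}(c).
\end{proof}

It remains to pass from the residues back to $P$ and $Q$.

\begin{theo}\label{theo:inf}
If $P$ and $Q$ satisfy \eqref{H}, then they have a common right factor of degree greater than one over $K=\C((\eps))$.
\end{theo}

\begin{proof}
By Proposition~\ref{prop:equal} and equivariance, the relation $\Theta_i=\Theta_j$ defines an imprimitivity system of $G$ with blocks of more than one element. Its blocks are the fibers of a right factor $W_0$ of $P_0$, with $\deg W_0\geq2$. The sum of $1/(x-x_j)$ over the block of $i$ is $W_0'(x)/(W_0(x)-W_0(x_i))$. So the equation $(\partial_x+A)\tilde H=0$ is a pull-back under $W_0$, and
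\begin{equation}\label{eq:inv}
\tilde H\in\C[W_0]((t))[[\delta,\eps]].
\end{equation}

Let $s$ be a new variable, let $\tilde x_1,\ldots,\tilde x_n$ be the roots of $P_0(x)=s$, and let $\tilde L$ be the field they generate. Write $i\sim j$ when $W_0(\tilde x_i)=W_0(\tilde x_j)$. By Hensel's lemma there are unique $z_i\in\tilde L[[\eps]]$ with $P(z_i)=s$ and $z_i\equiv\tilde x_i\pmod\eps$. Put $F_i(v)=H(z_i,v)$. By \eqref{eq:v},
\begin{equation}\label{eq:Fi}
\partial_sF_i=\frac{\partial_s\,Q(z_i)}{v-s}\,\partial_vF_i,\qquad F_i\equiv v\pmod\eps.
\end{equation}

We claim that $F_i=F_j$ whenever $i\sim j$. Otherwise, let $M\geq1$ be the least order in $\eps$ of the differences $F_i-F_j$ with $i\sim j$. Write
\[
F_i-F_j=\eps^Mk_{ij}(v)+O(\eps^{M+1}),\qquad k_{ij}\in v^{-1}\tilde L[[v^{-1}]].
\]
Let $E_{ij}\in\tilde L$ be the coefficient of $v^{-1}$ in $k_{ij}$. Since $H_1=Q$, we have $Q(z_i)-Q(z_j)=\eps^ME_{ij}+O(\eps^{M+1})$. Then \eqref{eq:Fi} gives
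\begin{equation}\label{eq:k}
\partial_sk_{ij}=\frac{\partial_sE_{ij}}{v-s}.
\end{equation}

We next show that $k_{ij}(h)$ lies in the compositum $\mathcal L$ of $L$ and $\tilde L$ inside $\tilde L((t))$. At $\delta=0$ we have $\tilde H=H(x,\Gamma(x))$, where $\Gamma=g(v)|_{\delta=0}\in h+\eps\mathcal R[[\eps]]$. Consider the solution of \eqref{eq:v} with value $\Gamma(\tilde x_i)$ at $x=\tilde x_i$. Since $z_i-\tilde x_i$ is divisible by $\eps$, Taylor's formula shows that its value $\Gamma_i$ at $x=z_i$ lies in $h+\eps\mathcal L[[\eps]]$. As $H$ is a first integral, $F_i(\Gamma_i)=H(\tilde x_i,\Gamma(\tilde x_i))$. So \eqref{eq:inv} gives $F_i(\Gamma_i)=F_j(\Gamma_j)$ for $i\sim j$. Because $F_j\equiv v\pmod\eps$, it follows that
\[
\Gamma_j-\Gamma_i=\eps^Mk_{ij}(h)+O(\eps^{M+1}).
\]
Hence $k_{ij}(h)\in\mathcal L$.

The field $\mathcal L$ is a finite extension of $L(s)$. By \eqref{eq:k}, the differential $(\partial_sE_{ij})\,ds/(h-s)$ is exact in $\mathcal L$, so it has no residue at a place over $s=h$. Such a place is trivial on $\tilde L$, because $h$ is transcendental over $\C$. Therefore $\partial_sE_{ij}=0$, and by \eqref{eq:k} the series $k_{ij}$ has coefficients in $\C$.

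Consequently $k_{\sigma(i)\sigma(j)}=k_{ij}$ for all $\sigma\in\operatorname{Gal}(\tilde L/\C(s))$. By transitivity, the sum $k_i=\sum_{j\sim i}k_{ij}$ does not depend on $i$. On the other hand, $k_i-k_{i'}=(\deg W_0)\,k_{ii'}$ for $i\sim i'$. So all the $k_{ii'}$ vanish, contrary to the choice of $M$. The claim is proved.

Now take $i\sim j$ with $i\neq j$. The points $z_i\neq z_j$ are transcendental over $K$, and they satisfy $P(z_i)=P(z_j)$ and $Q(z_i)=Q(z_j)$. Hence $K(P,Q)\neq K(x)$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bound}]
The center conditions \eqref{eq:center} are polynomial. The non-reduced pairs form a constructible set by Chevalley's theorem, and its defining conditions are valid over every algebraically closed extension of $\C$. So the set $\Sigma\subset\mathcal P_d\times\mathcal P_d$ of reduced pairs with a center is constructible. It is invariant under $(P,Q)\mapsto(\lambda P,\lambda^2Q)$.

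If no $\kappa$ exists, then by scaling and compactness the closure of $\Sigma$ contains a point $(P_0,0)$ with $\|P_0\|=1$. Choose an algebraic curve through this point whose generic point lies in $\Sigma$. A parametrization of a branch of this curve gives a pair $(P,Q)$ which satisfies \eqref{H} and is reduced over $\C((\eps))$. This contradicts Theorem~\ref{theo:inf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:finite}]
Let $P\in\mathcal P_d$ give a center which does not satisfy \eqref{C}. Write $\C(P,Q)=\C(W)$, with $P=\tilde P\circ W$ and $Q=\tilde Q\circ W$. Then $W(a)\neq W(b)$, and $(\tilde P,\tilde Q)$ is a reduced pair with a center on $[W(a),W(b)]$.

Since $W$ is a right factor of $Q$, there are finitely many possibilities for it up to affine changes. Fix one of them, and with it $\tilde Q$. The corresponding polynomials $\tilde P$ form a constructible set, which is bounded by Theorem~\ref{theo:bound}. A bounded constructible subset of a complex affine space is finite.
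\end{proof}

\begin{coro}
\begin{enumerate}
\item Let $Q\ne0$, and let $Y\subset\mathcal P_d$ be an irreducible algebraic set of positive dimension such that $(P,Q)$ has a center for all $P\in Y$. Then \eqref{C} holds for all $P\in Y$, with one and the same $W$.
\item The centers $(P,Q)\in\mathcal P_d\times\mathcal P_m$ which do not satisfy \eqref{C} form a set of dimension at most $m-1$, however large $d$ is.
\end{enumerate}
\end{coro}

\begin{proof}
By Theorem~\ref{theo:finite}, $Y$ lies in the union of a finite set and finitely many linear spaces $\mathcal P_d\cap\C[W]$. So it lies in one of these spaces, which proves (1). For (2), note that a center with $Q=0$ satisfies \eqref{C}, and that every center has $Q(b)=0$. The set in question therefore maps with finite fibers to a space of dimension $m-1$.
\end{proof}

\begin{rema}
The parametric center theorem of~\cite{P17} is the special case of (1) in which $Y$ is a line through the origin. Theorem~\ref{theo:finite} also covers the centers at a finite set $\{a_1,\ldots,a_r\}$ considered in~\cite{BRY}. Indeed, if the generator $W$ of $\C(P,Q)$ is not constant on this set, then \eqref{C} fails on one of the intervals $[a_1,a_j]$.
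\end{rema}

\section{Open cases}\label{s:open}

It is natural to ask whether ``reduced'' can be replaced by ``not satisfying \eqref{C}'' in Theorem~\ref{theo:bound}. This would imply the composition conjecture for all pairs with $\deg Q<2\deg P$. To see why, let $(\tilde P,\tilde Q)$ be a counterexample on $[0,1]$ with $\deg\tilde Q<2n$, where $n=\deg\tilde P$, and put $W_\lambda=x+x(x-1)/\lambda$. The pairs $(\lambda^n\tilde P\circ W_\lambda,\lambda^{2n}\tilde Q\circ W_\lambda)$ are then counterexamples too, and as $\lambda\to0$ they tend to a point $(P_0,0)$ with $P_0\ne0$.

Our proof does not apply when $P$ is fixed and $Q$ varies. The limiting equation then has the first integral $1/(2y^2)+Q(x)$, whose level curves are hyperelliptic, and Proposition~\ref{prop:log} is no longer available.

For trigonometric coefficients the difficulty lies in Section~\ref{s:main}. Besides sums of compositions, the trigonometric moment problem has the solutions which arise when $P_0$ has a smaller period (condition $(B)$ of~\cite{ABC}). These need not produce relations with only four terms, and Lemma~\ref{le:rect} does not apply to them. Whether Theorem~\ref{theo:finite} holds for real trigonometric polynomials remains open.

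\end{document}
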